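\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\cd}{cd}

\title{Sylow theorems for arbitrary $\infty$-groups}
\author{Claude}
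\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\begin{abstract}
Prasma and Schlank proved Sylow theorems for $\infty$-groups all of whose homotopy groups are finite. We remove the finiteness assumption. In any $\infty$-group, every map from a locally finite $p$-$\infty$-group factors through a Sylow map. If one Sylow map has a finite conjugacy class, then all are conjugate, and every homotopy group of the space of Sylow maps has order $1$ modulo $p$. Contrary to the earlier statement, this space need not be discrete; it is contractible exactly when a Sylow map is normal. We also find the exact cardinalities up to which Sylow theory is governed by the fundamental group. For this we prove, in ZFC, Holt's conjecture that a locally finite group of cardinality $\aleph_n$ has cohomological dimension $n+1$ in coprime characteristic.
\end{abstract}

\section{Introduction}

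The Sylow theorems were extended beyond finite groups early on. Once a Sylow subgroup is understood as a maximal $p$-subgroup, every group has one. Conjugacy can fail, but Dietzmann, Kurosch and Uzkow \cite{DKU} showed that if one Sylow subgroup has finitely many conjugates, then all are conjugate and their number is $1$ modulo $p$.

Homotopy theory offers another direction. A pointed connected space may be regarded as an \textbf{$\infty$-group}, with a group $G$ corresponding to $BG$. Prasma and Schlank \cite{PS} call an $\infty$-group \textbf{finite} if each of its homotopy groups is finite, and they study the maps into it which induce the inclusion of a $p$-Sylow subgroup on every homotopy group. They show that such maps correspond to the Sylow subgroups of $\pi_1$, that they are conjugate, and that every map from a finite $p$-$\infty$-group factors through one of them.

How much of this survives for an arbitrary $\infty$-group? The definition has to change first: the maps $B\ZZ/p^k\lrar BS^1$ ought to factor through a Sylow map, although $\pi_*BS^1$ has no torsion. We therefore return to maximality. In this paper $p$-groups are locally finite by convention, and a \textbf{$p$-$\infty$-group} is an $\infty$-group whose homotopy groups are $p$-groups.

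\begin{defn}\label{d:sylow}
A map $f:\PP\lrar\GG$ from a $p$-$\infty$-group is a \textbf{$p$-Sylow map} if:
\begin{enumerate}
\item[(S1)] whenever $f$ factors through a map $g:\HH\lrar\GG$ from a $p$-$\infty$-group, $g$ also factors through $f$;
\item[(S2)] every self-map of $\PP$ over $\GG$ is an equivalence.
\end{enumerate}
\end{defn}

For $\GG=BG$ this gives the maximal $p$-subgroups of $G$, and for finite $\GG$ it gives the Sylow maps of \cite{PS} (Corollary~\ref{c:finite}). Let $\Syl_p(\GG)$ be the $\infty$-groupoid of $p$-Sylow maps into $\GG$. Call a space \textbf{finite} if it has finitely many components and finite homotopy groups. Our main result is the following.

\begin{thm}\label{t:main}
Let $\GG$ be any $\infty$-group, let $G=\pi_1\GG$ and let $p$ be a prime.
\begin{enumerate}
\item Every map from a $p$-$\infty$-group to $\GG$ factors through a $p$-Sylow map.
\item Suppose that the $p$-subgroups of $G$ are countable, or that $\pi_n\GG$ is finitely generated for all $n\geq2$. Then taking the image on $\pi_1$ identifies $\pi_0\Syl_p(\GG)$ with the set of $p$-Sylow subgroups of $G$, and two $p$-Sylow maps are conjugate if and only if their images are. On the component of a Sylow subgroup $P$,
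$$\pi_n\Syl_p(\GG)\cong Z^1\big(P;\pi_{n+1}\GG\otimes\ZZ[1/p]\big)\qquad(n\geq1),$$
the group of crossed homomorphisms.
\item Suppose that the conjugates of some $p$-Sylow map span a finite subspace of $\Syl_p(\GG)$, as they do when $\GG$ is finite. Then all $p$-Sylow maps are conjugate, and
$$|\pi_n\Syl_p(\GG)|\equiv1\pmod p\qquad\text{for every }n\geq0.$$
\end{enumerate}
\end{thm}

This is new even for finite $\GG$, where it corrects one assertion of \cite[Theorem 1.2]{PS}, namely that $\Syl_p(\GG)$ is discrete. For a $2$-type considered in that paper, the space is in fact $K(\ZZ/3,1)$ (Example~\ref{e:counter}). The other assertions of their theorem are valid and are recovered here. The correction also restores the principle that a Sylow map is normal if and only if it is unique (Theorem~\ref{t:normal}).

Countability in part (2) is the best possible condition on $G$. More generally, say that $\GG$ has \textbf{type $(G,n)$} if $\pi_1\GG=G$ and the universal cover of $\GG$ is $n$-connected. For $n=1$ the second requirement is empty.

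\begin{thm}\label{t:sharp}
Let $G$ be a group and let $n\geq1$.
\begin{enumerate}
\item All $p$-subgroups of $G$ have cardinality $\leq\aleph_n$ if and only if, for each $\GG$ of type $(G,n)$, every $p$-Sylow subgroup of $G$ is the image on $\pi_1$ of a $p$-Sylow map.
\item All $p$-subgroups of $G$ have cardinality $<\aleph_n$ if and only if, for each $\GG$ of type $(G,n)$, taking the image on $\pi_1$ is a bijection from the conjugacy classes of $p$-Sylow maps to those of $p$-Sylow subgroups of $G$.
\end{enumerate}
\end{thm}

To prove this for every $G$ one needs the cohomological dimension of an arbitrary locally finite $p$-group.

\begin{thm}\label{t:holt}
Let $G$ be a locally finite group of cardinality $\aleph_n$, with $n<\omega$, and let $k$ be a non-zero commutative ring in which the order of each element of $G$ is invertible. Then $\cd_kG=n+1$.
\end{thm}

For finite fields $k$ this was conjectured by Holt \cite{Hol}, and Kropholler and Thomas \cite{KT} proved it consistent with ZFC; see \cite[\S1]{DKLT} for further known cases. The upper bound is well known. We are not aware of an earlier proof of the lower bound in ZFC. Holt's accompanying conjectures on $H^*(G;kG)$ are not addressed here.

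We construct Sylow maps from sections of a fibrewise localisation, rather than by the induction on $k$-invariants of \cite{PS}. A related suggestion for finite $\infty$-groups, based on $p$-completion, is attributed to Grodal at the end of \cite[\S4]{PS}.

\subsection{Organisation}
Section~\ref{s:pre} collects what we need on localisation and spaces of sections. Section~\ref{s:cd} is purely algebraic and proves Theorem~\ref{t:holt}. In Section~\ref{s:sylow} we classify the Sylow maps of an arbitrary $\infty$-group and deduce Theorems~\ref{t:main} and~\ref{t:sharp}. Apart from Theorem~\ref{t:main}(3), both are proved for any set of primes in place of $p$. Section~\ref{s:app} gives two applications: a characterisation of normal Sylow maps, and the theorems of Hall and Schur--Zassenhaus for $\infty$-groups.

\section{Preliminaries}\label{s:pre}

We work in the $\infty$-category of spaces \cite{Lur}, so fibres and pullbacks are homotopy fibres and homotopy pullbacks. Connected spaces are non-empty. Maps and homotopies of $\infty$-groups are pointed. Numbered references to \cite{PS} are to the arXiv version.

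Throughout, $J$ is a set of primes and $R=\ZZ[J^{-1}]$. The reader may take $J=\{p\}$.

\begin{defn}
A \textbf{$J$-group} is a locally finite group in which the order of each element is a product of primes from $J$. A \textbf{$J$-Sylow subgroup} is a maximal $J$-subgroup. A \textbf{$J$-$\infty$-group} is an $\infty$-group whose homotopy groups are $J$-groups.
\end{defn}

The class of $J$-groups is closed under subgroups, quotients, extensions and directed unions; see \cite[\S14.3]{Rob}. By Zorn's lemma, every $J$-subgroup lies in a $J$-Sylow subgroup.

\begin{lem}\label{l:acyclic}
Let $Y\lrar Z$ be a map whose fibres are $J$-$\infty$-groups. Let $E\lrar Z$ be a map whose fibres are simply connected and have $R$-modules as homotopy groups. Then $\Map_{/Z}(Z,E)\lrar\Map_{/Z}(Y,E)$ is an equivalence. If the data are pointed, the same holds for pointed maps.
\end{lem}

\begin{proof}
Let $F$ be a $J$-$\infty$-group. Its universal cover is $R$-acyclic by the Hurewicz theorem modulo $J$-torsion groups, so $H_*(F;R)\cong H_*(\pi_1F;R)$. As $\pi_1F$ is a directed union of finite groups of order invertible in $R$, the space $F$ is $R$-acyclic. The fibres $E_z$ are $R$-local, so $E_z\lrar\Map(Y_z,E_z)$ is an equivalence for every $z\in Z$. Now take the limit over $Z$. The pointed statement follows by taking fibres of evaluation at the base point.
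\end{proof}

\subsection{Sections of the fibrewise localisation}\label{ss:sections}

Let $\GG$ be an $\infty$-group. We write $G=\pi_1\GG$ and $A_n=\pi_n\GG\otimes R$ for $n\geq2$. Localising the simply connected fibres of $\GG\lrar BG$ at $R$ (see \cite[I.8 and V]{BK}) gives a factorisation
$$\GG\overset{\lambda}{\lrar}\LL\lrar BG$$
in which $\lambda$ is an isomorphism on $\pi_1$ and induces $\pi_n\GG\lrar A_n$ for $n\geq2$. The latter maps have $J$-torsion kernels and cokernels, so the fibre of $\lambda$ is a $J$-$\infty$-group.

\begin{notn}
For a $J$-subgroup $P\leq G$, let $\Gamma(P)$ be the space of pointed lifts $BP\lrar\LL$ of $BP\lrar BG$, and let $\Gamma^u(P)$ be the space of unpointed lifts. Evaluation at the base point gives a fibre sequence
\begin{equation}\label{e:ev}
\Gamma(P)\lrar\Gamma^u(P)\lrar\widetilde{\LL},
\end{equation}
where $\widetilde{\LL}$ is the universal cover. For $Q\leq P$ and $t\in\Gamma(Q)$, let $\Gamma(P,t)$ be the fibre of $\Gamma(P)\lrar\Gamma(Q)$ over $t$. When $Q=1$ this is $\Gamma(P)$.
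\end{notn}

Write $H^j(P,Q;A)$ for the cohomology of the pair $(BP,BQ)$ with local coefficients. It vanishes for $j=0$. For $Q=1$ it is computed by the standard cochain complex with its term of degree zero removed. Hence
\begin{equation}\label{e:reduced}
H^1(P,1;A)=Z^1(P;A),\qquad H^j(P,1;A)=H^j(P;A)\quad(j\geq2).
\end{equation}

\begin{lem}\label{l:obstruction}
Let $Q\leq P$ be $J$-subgroups of $G$ and let $t\in\Gamma(Q)$.
\begin{enumerate}
\item If $H^{i+1}(P;A_i)=0$ for all $i\geq2$, then $\Gamma(P)$ is non-empty.
\item If $H^{i}(P;A_i)=0$ for all $i\geq2$, then $\Gamma(P)$ has at most one component.
\item If $H^j(P,Q;A_i)=0$ for all $i,j\geq2$, then $\Gamma(P,t)$ is connected and $\pi_n\Gamma(P,t)\cong H^1(P,Q;A_{n+1})$ for $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
In view of \eqref{e:reduced}, parts (1) and (2) are classical obstruction theory for a fibration with simply connected fibre \cite[Chapter VI]{Whi}.

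For (3), define $\Gamma_m$ like $\Gamma(P,t)$, with $\LL$ replaced by its $m$-th Postnikov section. Then $\Gamma_1\simeq *$ and $\Gamma(P,t)\simeq\lim_m\Gamma_m$. For $m\geq2$, the obstruction to lifting a point of $\Gamma_{m-1}$ to $\Gamma_m$ lies in $H^{m+1}(P,Q;A_m)=0$, and the space of lifts has $\pi_r\cong H^{m-r}(P,Q;A_m)$. So every fibre of $\Gamma_m\lrar\Gamma_{m-1}$ is a $K(H^1(P,Q;A_m),m-1)$. By induction $\Gamma_m$ is connected and $(m-1)$-truncated, and the $\Gamma_m$ form the Postnikov tower of their limit.
\end{proof}

\begin{lem}\label{l:subquotient}
For $s\in\Gamma(P)$ and $n\geq2$, the group $A_n/A_n^P$ is a subquotient of $\pi_{n-1}(\Gamma(P),s)$.
\end{lem}

\begin{proof}
An element in the kernel of the boundary homomorphism $A_n\lrar\pi_{n-1}(\Gamma(P),s)$ of \eqref{e:ev} is represented by a map $S^n\lrar\LL$ which extends to a map $S^n\times BP\lrar\LL$ over $BG$. Since $P$ acts trivially on $\pi_n(S^n\times BP)$, this element lies in $A_n^P$.
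\end{proof}

\begin{defn}
A $J$-subgroup of $G$ is \textbf{tame} if it acts on each $A_n$ through a finite quotient, which may depend on $n$.
\end{defn}

Tameness passes to subgroups, to conjugates, and to $J$-subgroups containing the given one with finite index. If $\pi_n\GG$ is finitely generated for all $n\geq2$, then every $J$-subgroup is tame. Indeed, by Minkowski's theorem the finite groups of automorphisms of a finitely generated abelian group have bounded order.

\begin{lem}\label{l:tame}
Let $P$ be tame, $Q\leq P$ and $t\in\Gamma(Q)$. Then $\Gamma(P,t)$ is connected and $\pi_n\Gamma(P,t)\cong A_{n+1}^Q/A_{n+1}^P$ for $n\geq1$.
\end{lem}

\begin{proof}
Let $N$ be the kernel of the action of $P$ on $A_i$. It is $R$-acyclic, so $H^j(P;A_i)\cong H^j(P/N;A_i)$. This vanishes for $j\geq1$ because $|P/N|$ is invertible in $R$. The same holds for $Q$. The sequence of the pair gives $H^1(P,Q;A_i)\cong A_i^Q/A_i^P$ and $H^j(P,Q;A_i)=0$ for $j\geq2$. Apply Lemma~\ref{l:obstruction}(3).
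\end{proof}

\section{The cohomological dimension of locally finite groups}\label{s:cd}

For subgroups which are not tame, the obstructions of Lemma~\ref{l:obstruction} are controlled by cohomological dimension. In this section we prove the following statement, which contains Theorem~\ref{t:holt}.

\begin{thm}\label{t:cd}
Let $G$ be a locally finite group, $k$ a non-zero commutative ring and $0\leq n<\omega$.
\begin{enumerate}
\item If $|G|<\aleph_n$ and the order of each element of $G$ is invertible in $k$, then $\cd_kG\leq n$.
\item If $|G|\geq\aleph_n$, then $\cd_kG\geq n+1$.
\end{enumerate}
\end{thm}

Part (1) is known. For finite $G$ it follows by averaging. If $|G|=\aleph_m$, then by \cite{DKLT} $G$ acts with finite stabilisers on a contractible CW-complex of dimension $m+1$, whose cellular chains form a projective resolution of $k$.

The idea for part (2) is as follows. From a free resolution of length $n$ we cut out resolutions for $n$ subgroups in general position. This embeds the top homology of their coset complex in a free module, and counting dimensions over finite subgroups shows that no such embedding exists. Closing off subresolutions is a technique of Osofsky \cite{Oso}, and our choice of subgroups imitates Kuratowski's free set theorem \cite{Kur}.

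Passing to a residue field does not increase cohomological dimension, so we assume that $k$ is a field. The case $n=0$ holds because a free module over an infinite group has no non-zero invariants. Suppose then that $n\geq1$, $|G|\geq\aleph_n$ and $\cd_kG\leq n$. By Eilenberg's trick \cite[VIII.2]{Bro} there is a free $kG$-resolution $(F,d)$ of $k$ with $F_j=0$ for $j>n$. Let $X$ be the union of chosen $kG$-bases of the $F_j$, and let $h$ be a $k$-linear contracting homotopy of the augmented complex $F\lrar k$.

\begin{defn}
For $M\subseteq G\sqcup X$, let $F(M)$ be the $k$-span of the elements $gx$ with $g\in M\cap G$ and $x\in M\cap X$. We call $M$ \textbf{closed} if $M\cap G$ is a subgroup, $h(1)\in F(M)$, and $F(M)$ is stable under $d$ and $h$.
\end{defn}

If $M$ is closed, then $F(M)$ is a free $k[M\cap G]$-resolution of $k$. Intersections of closed sets are closed. Each of $d(gx)$ and $h(gx)$ involves finitely many elements of $G\sqcup X$, so an infinite set has the same cardinality as its closure.

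\begin{lem}\label{l:position}
There are closed sets $M_1,\dots,M_n$ such that, writing
$$H_i=M_i\cap G,\qquad B=\bigcap_iH_i,\qquad B_i=\bigcap_{j\neq i}H_j,$$
the group $B$ is infinite and $[B_i:B]>n$ for all $i$. (For $n=1$ we put $B_1=G$.)
\end{lem}

\begin{proof}
Choose closed sets $N_0\subseteq\dots\subseteq N_n$ with $|N_i|=|N_i\cap G|=\aleph_i$. We define $M_i$ and finite sets $E_i$ for $i=n,n-1,\dots,1$ in turn. Let $M_i$ be the closure of $N_{i-1}\cup E_{i+1}\cup\dots\cup E_n$. It has cardinality $\aleph_{i-1}$, so $N_i\cap G$ meets infinitely many left cosets of $H_i$. Let $E_i\subseteq N_i\cap G$ consist of $n+1$ elements from distinct cosets.

For $j<i$ we have $E_i\subseteq M_j$ by construction. For $j>i$ we have $E_i\subseteq N_i\subseteq N_{j-1}\subseteq M_j$. So $E_i\subseteq B_i$, and the elements of $E_i$ lie in distinct cosets of $B\leq H_i$. Finally, $B$ contains $N_0\cap G$.
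\end{proof}

Fix such sets, and consider the kernel of the natural projections
$$Z=\ker\Big(k[G/B]\lrar\bigoplus_{i=1}^nk[G/B_i]\Big).$$

\begin{lem}\label{l:embed}
The $kG$-module $Z$ embeds in a free module.
\end{lem}

\begin{proof}
For $S\subseteq\{1,\dots,n\}$ put $M_S=\bigcap_{i\in S}M_i$ and $H_S=M_S\cap G$, where $M_\emptyset=G\sqcup X$. Let $C_S\subseteq F$ be the $kG$-span of $M_S\cap X$. It is a subcomplex isomorphic to $kG\otimes_{kH_S}F(M_S)$, and therefore a resolution of $k[G/H_S]$. The inclusions among the $C_S$ induce the natural projections on $H_0$.

Let $T=F/\sum_iC_{\{i\}}$. It is a complex of free modules, with basis $X\setminus\bigcup_iM_i$, concentrated in degrees $\leq n$. The inclusions, with the usual alternating signs, give a sequence
$$0\lrar\bigoplus_{|S|=n}C_S\lrar\cdots\lrar\bigoplus_{|S|=1}C_S\lrar F\lrar T\lrar0.$$
This sequence is exact. Indeed, as a sequence of modules it is a direct sum over $x\in X$. If $x$ lies in no $M_i$, its summand is the identity of $kG$. Otherwise its summand is $kG$ tensored with the augmented chain complex of the simplex on $\{i:x\in M_i\}$.

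Each $C_S$ has homology only in degree zero. The two spectral sequences of the double complex $\bigoplus_SC_S$ thus identify $H_*(T)$ with the homology of the complex which has $\bigoplus_{|S|=j}k[G/H_S]$ in degree $j$. In particular $H_n(T)\cong Z$. Since $T_{n+1}=0$, this is a submodule of $T_n$.
\end{proof}

So far we have not used local finiteness.

\begin{proof}[Proof of Theorem~\ref{t:cd}(2)]
Let $D\leq G$ be a finite subgroup containing all the sets $E_i$. Then $[D\cap B_i:D\cap B]\geq n+1$, so
$$\sum_{i=1}^n\dim k[D/(D\cap B_i)]\leq\frac{n}{n+1}\dim k[D/(D\cap B)].$$
Hence the subspace $k[D/(D\cap B)]$ of $k[G/B]$ contains a non-zero element $z\in Z$. Let $\varphi$ embed $Z$ in a free module. After enlarging $D$, we may assume that all coordinates of $\varphi(z)$ lie in $kD$.

Let $D'$ be any finite subgroup containing $D$. As $g$ runs through representatives of $D'/D$, the elements $g\varphi(z)$ are non-zero and have disjoint supports. So the elements $gz\in k[D'/(D'\cap B)]$ are linearly independent. This gives $[D':D]\leq[D':D'\cap B]$, that is, $|D'\cap B|\leq|D|$. But $B$ is infinite, and we may take for $D'$ the subgroup generated by $D$ and $|D|+1$ elements of $B$. This is a contradiction.
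\end{proof}

\section{Sylow theorems}\label{s:sylow}

We fix an $\infty$-group $\GG$ and keep the notation of \S\ref{ss:sections}.

\subsection{Basic notions}

Let $\cC$ be the $\infty$-category of $J$-$\infty$-groups over $\GG$. The \textbf{image} of an object $f:\HH\lrar\GG$ is the $J$-subgroup $f_*(\pi_1\HH)$ of $G$. A \textbf{$J$-Sylow map} is an object of $\cC$ satisfying Definition~\ref{d:sylow} with $J$ in place of $p$. Condition (S2) takes over the role of injectivity; it is the minimality condition familiar from covers of modules \cite{Eno}.

\begin{defn}[{\cite[Definition 4.5]{PS}}]
Maps $f:\HH\lrar\GG$ and $f':\HH'\lrar\GG$ are \textbf{conjugate} if $f'\varphi\simeq\psi f$ for an equivalence $\varphi:\HH\lrar\HH'$ and a pointed self-map $\psi$ of $\GG$ which is freely homotopic to the identity.
\end{defn}

Two pointed maps into $\GG$ are freely homotopic exactly when they differ by the action of $G$. So $f$ and $f'$ are conjugate if and only if they are equivalent as unpointed spaces over $\GG$. A conjugate of a Sylow map is a Sylow map, and the images of the conjugates of $f$ are precisely the conjugates of the image of $f$.

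\begin{notn}
For $f:\HH\lrar\GG$ in $\cC$, let $\Syl_J(f)$ be the $\infty$-groupoid of factorisations of $f$ through a $J$-Sylow map. For $\HH=*$ this is the $\infty$-groupoid $\Syl_J(\GG)$ of all $J$-Sylow maps.
\end{notn}

\subsection{Factorisations and partial sections}

\begin{defn}
A \textbf{partial section} is a pair $(P,s)$ of a $J$-subgroup $P\leq G$ and a point $s\in\Gamma(P)$. Partial sections span a full subcategory $\cD$ of pointed spaces over $\LL$. A partial section is \textbf{maximal} if every map out of it in $\cD$ is an equivalence.
\end{defn}

By covering theory, the space of pointed maps $BQ\lrar BP$ over $BG$ is contractible if $Q\leq P$ and empty otherwise. A map $(Q,t)\lrar(P,s)$ therefore amounts to the condition $Q\leq P$ together with a path from $t$ to $s|_{BQ}$ in $\Gamma(Q)$. It is an equivalence if and only if $Q=P$.

To a partial section we associate the pullback
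$$\xymatrix{\PP_s\ar[r]\ar[d]&\GG\ar[d]^{\lambda}\\BP\ar[r]^-{s}&\LL.}$$
Both $BP$ and the fibre of $\lambda$ are $J$-$\infty$-groups, and hence so is $\PP_s$. Its image is $P$.

\begin{pro}\label{p:adjoint}
The functor $\cD\lrar\cC$, $(P,s)\mapsto\PP_s$, is fully faithful. It has a left adjoint, which sends a map $f$ with image $Q$ to a partial section of the form $(Q,s_f)$.
\end{pro}

\begin{proof}
Let $f:\HH\lrar\GG$ have image $Q$. The map $\HH\lrar BQ$ is surjective on $\pi_1$, so its fibre is a $J$-$\infty$-group. By Lemma~\ref{l:acyclic}, $\lambda f$ factors as $\HH\lrar BQ\overset{s_f}{\lrar}\LL$ for an essentially unique $s_f\in\Gamma(Q)$.

For a partial section $(P,s)$, consider the square of pointed mapping spaces
$$\xymatrix{\Map_{/BG}(BQ,BP)\ar[r]\ar[d]_{s_*}&\Map_{/BG}(\HH,BP)\ar[d]^{s_*}\\ \Map_{/BG}(BQ,\LL)\ar[r]&\Map_{/BG}(\HH,\LL).}$$
The top map is an equivalence by covering theory, and the bottom map is one by Lemma~\ref{l:acyclic}. Taking vertical fibres over $s_f$ and $\lambda f$ gives
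$$\Map_{\cD}\big((Q,s_f),(P,s)\big)\simeq\Map_{/\LL}(\HH,BP)\simeq\Map_{\cC}(\HH,\PP_s),$$
naturally in $(P,s)$. This is the adjunction. For $\HH=\PP_s$, the defining square shows that $s_f\simeq s$, and the counit is an equivalence.
\end{proof}

We can now classify Sylow maps, with no assumption on $\GG$.

\begin{pro}\label{p:classification}\
\begin{enumerate}
\item Up to equivalence, the $J$-Sylow maps are the maps $\PP_s\lrar\GG$ with $(P,s)$ maximal.
\item If $f\in\cC$ has image $Q$, then
$$\Syl_J(f)\simeq\coprod_{P\geq Q}\Gamma^{\max}(P,s_f),$$
where $P$ runs over $J$-subgroups, and $\Gamma^{\max}(P,s_f)$ is the union of the components of $\Gamma(P,s_f)$ that consist of maximal partial sections.
\item For partial sections $(P,s)$ and $(P',t)$, the maps $\PP_s\lrar\GG$ and $\PP_t\lrar\GG$ are conjugate if and only if $s$ and $t$ are equivalent as unpointed spaces over $\LL$.
\end{enumerate}
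\end{pro}

\begin{proof}
(1) Every endomorphism in $\cD$ is an equivalence, so each $\PP_s$ satisfies (S2). Suppose that $(P,s)$ is maximal and that $\PP_s$ maps to an object $g:\HH\lrar\GG$ of $\cC$. The left adjoint takes this map to an equivalence, so the unit gives a map $\HH\lrar\PP_{s_g}\simeq\PP_s$. This is (S1).

Conversely, let $f:\PP\lrar\GG$ be a Sylow map with image $Q$. By (S1), the unit $\PP\lrar\PP_{s_f}$ admits a map in the opposite direction. Both objects satisfy (S2), so both composites are equivalences, and hence so is the unit. Given a map $(Q,s_f)\lrar(P,s)$, condition (S1) and full faithfulness give a map back, so $P=Q$. Thus $(Q,s_f)$ is maximal.

(2) By (1) and the adjunction, $\Syl_J(f)$ is the $\infty$-groupoid of maps from $(Q,s_f)$ to maximal partial sections. Now use the description of maps in $\cD$.

(3) An equivalence over $\LL$ pulls back to an equivalence over $\GG$. Conversely, suppose that $\PP_s\simeq\PP_t$ as unpointed spaces over $\GG$. The sequence $\PP_s\lrar BP\lrar BG$ is the canonical factorisation into a map with connected fibres and a covering. So the equivalence descends to an equivalence $e:BP\lrar BP'$ over $BG$. The lifts $s$ and $te$ become homotopic over $BG$ after restriction to $\PP_s$, and hence are homotopic by Lemma~\ref{l:acyclic}.
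\end{proof}

\begin{cor}\label{c:connected}
Suppose that $\Gamma(P)$ is connected for every $J$-subgroup $P$. Then taking images identifies $\pi_0\Syl_J(\GG)$ with the set of $J$-Sylow subgroups of $G$, and the component of $P$ is $\Gamma(P)$. Two $J$-Sylow maps are conjugate if and only if their images are.
\end{cor}

\begin{proof}
There is a map $(Q,t)\lrar(P,s)$ whenever $Q\leq P$. So $(P,s)$ is maximal exactly when $P$ is a Sylow subgroup, and the first claim follows. Let $(P,s)$ and $(P',t)$ be partial sections with $P$ conjugate to $P'$. There is then an unpointed equivalence $e:BP\lrar BP'$ over $BG$. By \eqref{e:ev} the space $\Gamma^u(P)$ is connected, so $te\simeq s$ and Proposition~\ref{p:classification}(3) applies.
\end{proof}

\begin{cor}\label{c:tame}
Suppose that all $J$-subgroups of $G$ are tame, and let $f\in\cC$ have image $Q$. Then $\pi_0\Syl_J(f)$ is the set of $J$-Sylow subgroups $P\geq Q$. On the component of $P$ we have $\pi_n\Syl_J(f)\cong A_{n+1}^Q/A_{n+1}^P$ for $n\geq1$.
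\end{cor}

\begin{proof}
Combine Lemma~\ref{l:tame}, Corollary~\ref{c:connected} and Proposition~\ref{p:classification}(2).
\end{proof}

\begin{cor}\label{c:finite}
Let $\GG$ be finite. A map $f:\PP\lrar\GG$ of $\infty$-groups is a $J$-Sylow map if and only if each $\pi_n(f)$ is the inclusion of a $J$-Sylow subgroup.
\end{cor}

\begin{proof}
All $J$-subgroups are tame, so the Sylow maps are the $\PP_s$ with $P$ a Sylow subgroup. For $n\geq2$, the map $\pi_n\GG\lrar A_n$ is onto and its kernel is the $J$-Sylow subgroup. So $\pi_n\PP_s$ is this kernel, and $\pi_1\PP_s=P$. Conversely, if $f$ has the stated form, then the unit $\PP\lrar\PP_{s_f}$ is an isomorphism on homotopy groups, and its image is a Sylow subgroup.
\end{proof}

\begin{lem}\label{l:index}
If $(P,s)$ is maximal and $P$ is tame, then $P$ is not a proper subgroup of finite index in any $J$-subgroup $P'$ of $G$.
\end{lem}

\begin{proof}
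Such a $P'$ would be tame. By Lemma~\ref{l:tame}, $\Gamma(P')$ would be non-empty and $\Gamma(P)$ connected, giving a map $(P,s)\lrar(P',s')$.
\end{proof}

\subsection{The main theorem}

The next statement contains Theorem~\ref{t:main}. Note that for finite $\GG$, the hypothesis of part (3) holds by Corollary~\ref{c:tame}.

\begin{thm}\label{t:syl}
Let $\GG$ be any $\infty$-group.
\begin{enumerate}
\item Every $f\in\cC$ factors through a $J$-Sylow map.
\item Suppose that each $J$-subgroup of $G$ is countable or tame. Then the conclusions of Corollary~\ref{c:connected} hold, and on the component of $P$ we have $\pi_n\Syl_J(\GG)\cong Z^1(P;A_{n+1})$ for $n\geq1$.
\item Let $J=\{p\}$, and suppose that the conjugates of some $p$-Sylow map span a finite subspace of $\Syl_p(\GG)$. Then all $p$-Sylow maps are conjugate. For every $f\in\cC$ the space $\Syl_p(f)$ is finite, and $|\pi_n\Syl_p(f)|\equiv1\pmod p$ for all $n\geq0$ and all base points.
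\end{enumerate}
\end{thm}

\begin{proof}
(1) Model classifying spaces by nerves, $\LL\lrar BG$ by a Kan fibration, and $s_f$ by a strict pointed lift $BQ\lrar\LL$. Order by extension the strict lifts $s:BP\lrar\LL$ which extend $s_f$, where $P\geq Q$ is a $J$-subgroup. The nerve commutes with unions of chains, so Zorn's lemma gives a maximal element $(P,s)$.

Let $(P,s)\lrar(P',s')$ be a map in $\cD$. Then $s'|_{BP}$ is homotopic to $s$ over $BG$. Since $BP\times\Delta^1\cup BP'\times\{0\}\subseteq BP'\times\Delta^1$ is anodyne, $s'$ can be deformed to a strict extension of $s$. So $P'=P$, and $(P,s)$ is maximal in $\cD$. The required factorisation is $\HH\lrar\PP_{s_f}\lrar\PP_s\lrar\GG$.

(2) For every $J$-subgroup $P$ we have $H^j(P;A_i)=0$ for $i,j\geq2$. This follows from Theorem~\ref{t:cd}(1) if $P$ is countable, and from the proof of Lemma~\ref{l:tame} if $P$ is tame. Apply \eqref{e:reduced}, Lemma~\ref{l:obstruction}(3) with $Q=1$, and Corollary~\ref{c:connected}.

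(3) Let the given Sylow map correspond to $(P,s)$. By assumption, the set $\Omega$ of conjugates of $P$ is finite, and so are the groups $\pi_n(\Gamma(P),s)$ for $n\geq1$.

We first show that $P$ is tame. By Lemma~\ref{l:subquotient}, $A_n/A_n^P$ is finite. If $x\in P$ acts trivially on it, then $(x-1)^2=0$ on $A_n$. Writing $m$ for the order of $x$, we get $0=x^m-1=m(x-1)$ on $A_n$. As $m$ is invertible in $R$, the element $x$ acts trivially on $A_n$. So $P$ acts on $A_n$ through a finite quotient.

Next we show that $P$ is a Sylow subgroup. Suppose that it is properly contained in a $p$-subgroup $S$. If $x\in N_S(P)$, then $P$ has finite index in $P\langle x\rangle$, so $N_S(P)=P$ by Lemma~\ref{l:index}. But then $[S:P]=[S:N_S(P)]\leq|\Omega|$, which contradicts the same lemma.

We can now count as in \cite{DKU}. A $p$-subgroup $Q$ acts on $\Omega$ through a finite $p$-group, so $|\Omega^Q|\equiv|\Omega|\pmod p$. If $Q$ normalises $P'\in\Omega$, then $QP'$ is a $p$-group and $Q\leq P'$. Thus $\Omega^Q$ consists of the conjugates of $P$ which contain $Q$. Taking $Q=P$ gives $|\Omega|\equiv1$, and so $|\Omega^Q|\equiv1\pmod p$ for all $Q$. In particular, every $p$-subgroup lies in a conjugate of $P$ and is tame. All Sylow maps are therefore conjugate by (2), and Corollary~\ref{c:tame} gives the congruence for $n=0$.

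Finally, let $n\geq1$, let $Q$ be the image of $f$, and let $P'\in\Omega^Q$. The module $M=A_{n+1}/A_{n+1}^{P'}$ is finite. The group $P'$ acts on $A_{n+1}$ through a finite $p$-group, and for such a group taking invariants is exact on $R$-modules. Hence $M^{P'}=0$ and $M^Q=A_{n+1}^Q/A_{n+1}^{P'}$. Counting orbits gives
$$|M^Q|\equiv|M|\equiv|M^{P'}|=1\pmod p,$$
and Corollary~\ref{c:tame} identifies $M^Q$ with $\pi_n\Syl_p(f)$ on the component of $P'$.
\end{proof}

\begin{example}\label{e:counter}
Let $\ZZ/2$ act on $A=\ZZ/3$ by the sign, and let $\GG=K(A,2)/\!/(\ZZ/2)$ as in \cite[Example 4.13]{PS}. Then
$$\Syl_2(\GG)\simeq K(\ZZ/3,1).$$
This can be checked directly. View the Sylow map as a monoidal functor from $\ZZ/2$ to the $2$-group of $\GG$. Its monoidal natural automorphisms are the crossed homomorphisms $\ZZ/2\lrar A$, of which there are three.

So the discreteness asserted in \cite[Theorem 1.2(1)]{PS} fails. The proof of \cite[Proposition 4.8]{PS} uses the vanishing of the reduced cohomology of a $p$-$\infty$-group with coefficients of order prime to $p$. With twisted coefficients, the group $H^1(P,1;A)\cong A/A^P$ survives.
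\end{example}

\begin{rem}
The congruences for $n\geq1$ hold for each primary component of $\pi_n\Syl_p(\GG)$, by the same proof. There are no further restrictions on these orders. Indeed, for each $n\geq1$ let $M_n$ be a finite product of finite fields of orders $\equiv1\pmod p$, and let $\ZZ/p$ act on each factor by a primitive $p$-th root of unity. The finite $\infty$-group $\GG=\big(\prod_nK(M_n,n+1)\big)/\!/(\ZZ/p)$ has $\pi_n\Syl_p(\GG)\cong M_n$.
\end{rem}

\begin{example}
If $\GG$ is simply connected, its unique $p$-Sylow map is the fibre of $\GG\lrar\GG[1/p]$. For $BS^1$ this is $B\ZZ/p^\infty\lrar BS^1$. In general it differs from a Sylow subgroup of a space in the sense of \cite[\S2]{Rag}, which is only required to receive maps from classifying spaces of ordinary finite $p$-groups.
\end{example}

\subsection{Uncountable subgroups}

We now prove Theorem~\ref{t:sharp}, with $J$ in place of $p$.

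\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $\GG$ have type $(G,n)$, so that $A_i=0$ for $2\leq i\leq n$. If a $J$-subgroup $P$ has cardinality $\leq\aleph_n$, then $\cd_RP\leq n+1$ by Theorem~\ref{t:cd}(1), and $\Gamma(P)$ is non-empty by Lemma~\ref{l:obstruction}(1). When $P$ is a Sylow subgroup, every $(P,s)$ is maximal, so $P$ is the image of a Sylow map. If all $J$-subgroups have cardinality $<\aleph_n$, they have $\cd_R\leq n$. Then every $\Gamma(P)$ is connected by Lemma~\ref{l:obstruction}(1) and (2), and Corollary~\ref{c:connected} applies. This proves that both cardinality conditions are sufficient.

For necessity, suppose that $G$ has a $J$-subgroup of cardinality $\geq\aleph_m$, and enlarge it to a Sylow subgroup $P$. By Theorem~\ref{t:cd}(2), there is a $\QQ P$-module $M$ with $H^{m+1}(P;M)\neq0$. Let $A$ be the $\QQ G$-module coinduced from $M$. By Shapiro's lemma the composite
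$$H^{m+1}(G;A)\lrar H^{m+1}(P;A)\lrar H^{m+1}(P;M)$$
is an isomorphism. So there is a class $\kappa\in H^{m+1}(G;A)$ with $\kappa|_P\neq0$.

For (1), take $m=n+1$. Let $\GG\lrar BG$ have fibre $K(A,n+1)$ and $k$-invariant $\kappa$. Then $\LL=\GG$ and $\Gamma(P)$ is empty. By Proposition~\ref{p:adjoint}, no object of $\cC$ has image $P$.

For (2), take $m=n$ and $\GG=K(A,n+1)/\!/G$, with zero section $z:BG\lrar\GG$. Again $\LL=\GG$, and $\pi_0\Gamma(P)\cong\pi_0\Gamma^u(P)\cong H^{n+1}(P;A)$. The classes $0$ and $\kappa|_P$ give two Sylow maps with image $P$. For any self-equivalence $e$ of $BP$ over $BG$, the lift $z|_{BP}\circ e$ is again the restriction of $z$, so it represents $0$. By Proposition~\ref{p:classification}(3), the two Sylow maps are not conjugate.
\end{proof}

\subsection*{A remark about local finiteness}
One might try to allow all $p$-torsion groups as homotopy groups of $p$-$\infty$-groups. For odd $p$, Sylow maps then fail to exist even for the finite $\infty$-group $\GG=K(\ZZ/q,2)$, where $q\neq p$ is prime.

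Indeed, suppose that $c:\PP\lrar\GG$ satisfies (S1) and (S2) for this larger class, and let $c':\HH\lrar\GG$ be any map from a member of the class. Since $c$ factors through $c+c':\PP\times\HH\lrar\GG$, condition (S1) shows that $c+c'$, and hence $c'$, factors through $c$. Taking $c'=c$ gives a map $\PP\times\PP\lrar\PP$ which is an equivalence on each axis by (S2). So $\pi_1\PP$ is abelian, and therefore locally finite. Then $\PP$ is $\ZZ[1/p]$-acyclic, so $c$ is null, and so is every $c'$. But for $p^k\geq665$ the Schur multiplier of the free Burnside group $B(2,p^k)$ is free abelian of infinite rank \cite[Corollary 3]{AA}. Thus $H^2(B(2,p^k);\ZZ/q)\neq0$, a contradiction.

\section{Applications}\label{s:app}

\subsection{Normal Sylow maps}

A Sylow subgroup of a group is normal if and only if it is the only one. Following \cite[Definition 4.12]{PS}, a map of $\infty$-groups $\NN\lrar\GG$ is \textbf{normal} if it is the fibre of a map of $\infty$-groups $\GG\lrar\KK$. The $2$-type of Example~\ref{e:counter} was offered there as a failure of the analogous statement, since its Sylow map is not normal. However, its space of Sylow maps is not contractible either, and the analogue does hold.

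\begin{thm}\label{t:normal}
Let $\GG$ be any $\infty$-group and let $f:\PP\lrar\GG$ be a $J$-Sylow map with image $P$. The following are equivalent:
\begin{enumerate}
\item $f$ is normal.
\item $\Syl_J(\GG)$ is contractible.
\item $P$ is normal in $G$ and acts trivially on $A_n$ for all $n\geq2$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\PP=\PP_s$ with $(P,s)$ maximal.

$(1)\Rightarrow(3)$: Let $f$ be the fibre of $\GG\lrar\KK$. Then $P$ is the kernel of $G\lrar\pi_1\KK$. The kernel of $\pi_n\GG\lrar\pi_n\KK$ is $J$-torsion, so $A_n$ embeds equivariantly in $\pi_n\KK\otimes R$, on which $P$ acts trivially.

$(3)\Rightarrow(2)$: The group $P$ is tame. If $x$ lies in a $J$-subgroup of $G$, then $P\langle x\rangle$ is a $J$-group containing $P$ with finite index, so $x\in P$ by Lemma~\ref{l:index}. Thus $P$ contains every $J$-subgroup, and Corollary~\ref{c:tame} applies.

$(2)\Rightarrow(3)$: All conjugates of $f$ are equivalent to $f$, so $P$ is normal. Lemma~\ref{l:subquotient} gives $A_n=A_n^P$.

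$(3)\Rightarrow(1)$: Let $q:BG\lrar B(G/P)$ be the projection, let $q_*$ be the right adjoint of pullback along $q$, and put $\KK=q_*\LL$. The fibre of $\KK\lrar B(G/P)$ is $\Gamma^u(P)$. On fibres over $BG$, the counit $q^*\KK\lrar\LL$ is the evaluation map of \eqref{e:ev}. This is an equivalence, because $\Gamma(P)$ is contractible by Lemma~\ref{l:tame}. So $\KK$ is connected and $\LL\simeq BG\times_{B(G/P)}\KK$. Point $\KK$ by the image of the base point of $\LL$. The fibre of $\LL\lrar\KK$ is then a partial section $(P,t)$, and the fibre of $\GG\lrar\KK$ is $\PP_t$. Since $\Gamma(P)$ is connected, $\PP_t\simeq\PP_s$ over $\GG$.
\end{proof}

\subsection{The theorems of Hall and Schur--Zassenhaus}

We recall two classical results; see \cite[\S9.1]{Rob}. By Hall's theorem, the maximal $J$-subgroups of a finite soluble group are conjugate and have index prime to $J$. By the Schur--Zassenhaus theorem, together with the odd order theorem, a normal subgroup of a finite group whose order is coprime to its index has a complement, and all complements are conjugate. Both carry over to $\infty$-groups.

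\begin{cor}
Let $\GG$ be an $\infty$-group with finite soluble fundamental group. Then all $J$-Sylow maps $\PP\lrar\GG$ are conjugate. The number of components of the fibre of such a map is prime to $J$, and the homotopy groups of the fibre are $\ZZ[J^{-1}]$-modules.
\end{cor}

\begin{proof}
Conjugacy follows from Theorem~\ref{t:syl}(2) and Hall's theorem. The fibre of $\PP_s\lrar\GG$ is that of $s:BP\lrar\LL$, which has $\pi_0\cong G/P$ and $\pi_n\cong A_{n+1}$ for $n\geq1$.
\end{proof}

\begin{cor}
Let $\NN\lrar\GG\lrar\HH$ be a fibre sequence of finite $\infty$-groups. Suppose that $\HH$ is a $J$-$\infty$-group and that the homotopy groups of $\NN$ have order prime to $J$. Then $\GG\lrar\HH$ has a section, and any two sections are conjugate.
\end{cor}

For $J=\{p\}$, the existence of a section is the connected case of the fixed point lemma \cite[Proposition 5.2]{PS}.

\begin{proof}
By coprimality, the long exact sequence breaks into short exact sequences. A complement to $\pi_1\NN$ in $G$ is a $J$-Sylow subgroup, so it is the image of a Sylow map $\PP\lrar\GG$. By Corollary~\ref{c:finite}, the composite $\PP\lrar\HH$ is an equivalence, which gives a section. By the same corollary, every section is a Sylow map whose image is a complement to $\pi_1\NN$. Complements are conjugate, so sections are conjugate by Theorem~\ref{t:syl}(2).
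\end{proof}

\end{document}
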